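\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qp}{\Q_p}
\newcommand{\Zp}{\Z_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\vp}{\varphi}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\Dcris}{\mathbb{D}_{\mathrm{cris}}}
\newcommand{\Drig}{\mathbb{D}_{\mathrm{rig}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
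\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Exact rank growth over $\Zp^2$-extensions]{Exact rank growth of elliptic curves over $\Zp^2$-extensions at inert supersingular primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve with good supersingular reduction at $p\ge5$, and let $K$ be an imaginary quadratic field where $p$ is inert. Suppose that $p$ does not divide the class number of $K$ and that the conductor of $E$ is prime to the discriminant of $K$. We show that the Mordell--Weil rank of $E$ over the $n$th layer of the $\Zp^2$-extension of $K$ is eventually $c$ or $p^n+c$ for a constant $c$, according as the root number of $E/K$ is $+1$ or $-1$. Without the last two hypotheses, we show that the rank is $O(p^n)$.
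\end{abstract}

\maketitle

\section{Introduction}

Let $E/\Q$ be an elliptic curve, $p$ a prime of good reduction and $K$ an imaginary quadratic field. Write $K_\infty$ for the $\Zp^2$-extension of $K$ and $K_n$ for its subfield with $\Gal(K_n/K)\cong(\Z/p^n\Z)^2$. The only known systematic supply of points in $E(K_\infty)$ consists of Heegner points, which are defined over the anticyclotomic $\Zp$-extension $K^\ac$. This raises a question: \emph{Do the anticyclotomic points account for all but a bounded part of the rank of $E(K_n)$?}

Two directions in the tower are well understood. The rank is bounded in the cyclotomic $\Zp$-extension $K^\cyc$ by Kato and Rohrlich \cite{Ka,Ro}, and its growth in $K^\ac$ is governed by the root number by Cornut and Vatsal \cite{CV}. Mazur's growth number conjecture \cite{Ma} predicts bounded rank in every other $\Zp$-extension; see \cite{GHKL,Lim} for recent progress.

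For the whole tower, Lei and Sprung \cite{LS} obtained $\rank E(K_n)=O(p^n)$ when $p$ is odd and splits in $K$ (under a cotorsion hypothesis if $p\mid a_p\neq0$). Refinements and extensions are due to Hung--Lim \cite{HL} and Dion--Ray \cite{DR}. The argument for ordinary $p$ does not need $p$ to split, but the supersingular arguments do. At an inert supersingular prime there are plus/minus theories along $K^\cyc$, following Kobayashi \cite{Ko}, and along $K^\ac$, following Rubin \cite{Ru,BKO,BBL}.

We answer the question at inert supersingular primes, replacing the estimate $O(p^n)$ by an exact formula.

\begin{theorem}\label{thm:A}
Let $p\ge5$ be a prime of good supersingular reduction for $E$ which is inert in $K$ and does not divide the class number of $K$. Then $E(K_\infty)/E(K^\ac)$ is finitely generated. If moreover the conductor of $E$ is prime to the discriminant of $K$, there is an integer $c$ such that for $n\gg0$,
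\[
\rank E(K_n)=\begin{cases}c&\text{if the root number of $E/K$ is $+1$,}\\ p^n+c&\text{if the root number of $E/K$ is $-1$.}\end{cases}
\]
In the first case $E(K_\infty)$ is finitely generated.
\end{theorem}

We deduce this from a result with no hypothesis on the class number or the conductor. Let $K^\ur$ be the intersection of $K_\infty$ with the Hilbert class field of $K$.

\begin{theorem}\label{thm:B}
Let $p\ge5$ be a prime of good supersingular reduction for $E$ which is inert in $K$. With finitely many exceptions, every character of $\Gal(K_\infty/K)$ occurring in $E(K_\infty)\otimes\overline\Q_p$ factors through $K^\ac$ or through $K^\ur K^\cyc$. Both $\rank E(K_n)$ and the $\Zp$-corank of $\Sel_{p^\infty}(E/K_n)$ are $O(p^n)$.
\end{theorem}

The class number hypothesis in Theorem~\ref{thm:A} can also be replaced by the vanishing of the signed cyclotomic $\mu$-invariants, which is expected always to hold (Proposition~\ref{prop:mu}).

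These theorems would not follow from a bound on the rank in each $\Zp$-extension of $K$. Such extensions correspond to lines through the origin of the character space. The characters occurring in $E(K_\infty)$ could instead lie on a translate of a line, or on no finite union of lines.

As in \cite{LS}, we detect points by a $2\times2$ determinant of Coleman maps evaluated on global classes. To construct these maps at an inert prime, we show that the cohomology of the relevant $(\vp,\Gamma)$-module is concentrated at two critical radii, in the spirit of stationary phase. This splits a rank two cohomology bundle, by a projector $\Pi$, over a region containing all ramified characters of finite order. The Coleman maps are bounded analytic functions on that region. A valuation argument in the style of Monsky \cite{Mo} and \cite{LS} then reduces the problem to showing that the determinant does not vanish identically on a translate of a line.

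The main point is that this non-vanishing holds for a local reason. Global classes are analytic on the whole line, whereas $\Pi$ has singularities. Vanishing of the determinant would give a linear relation among the entries of $\Pi$ with analytic coefficients, and we show that the singularities forbid it. The argument fails only on lines which are locally cyclotomic or anticyclotomic, and there we use the theorems quoted above.

\textbf{Outlook.} One expects $E(K_\infty)/E(K^\ac)$ to be finitely generated for every good prime. We do not prove this. When $p$ is ordinary or split, the Coleman maps have no singularities and our method gives nothing. (For ordinary $p$ the statement is asserted in \cite[Theorem~1.1]{VO}. We do not use it, and \cite{GHKL,Lim} treat even its one-variable consequence as open.) We also leave open the primes $p\le3$, the primes ramified in $K$, and an exact formula for Selmer coranks.

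\section{Setup and notation}

Throughout, $p\ge5$ is inert in $K$ and $E$ has good supersingular reduction at $p$, so that $a_p=0$. Let $T$ be the Tate module and $V=T\otimes\Qp$. Put $F=K_p$, with ring of integers $\cO_F$, residue field $k$ and conjugation $a\mapsto\bar a$. We write $|\cdot|$ for the $p$-adic absolute value and $r_m=|\zeta_{p^m}-1|$ for $m\ge1$. Thus $r_{m+1}^p=r_m$.

Let $\Gamma=\Gal(K_\infty/K)$ and $\Lambda=\Zp[[\Gamma]]$, and let $\Gamma_p$ be the decomposition group at $p$. By class field theory, $p\in F^\times$ has trivial image in $\Gamma$ and $\Gamma_p\cong1+p\cO_F$. Hence $\Gamma_p$ is also the inertia group, and its fixed field is $K^\ur\subset K^\ac$.

Let $\X$ and $\X_p$ be the Berkovich spaces of characters of $\Gamma$ and $\Gamma_p$. They are open bidiscs, and restriction $\X\to\X_p$ is finite \'etale. We pull back objects on $\X_p$ to $\X$ without comment. Coefficient fields are finite extensions of $F$, enlarged when convenient, and endpoints of closed intervals lie in $p^\Q$.

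A \emph{torsion line} in $\X$ is a subspace $\ell=\{\delta:\delta(\tau)=\zeta\}$ with $\tau\in\Gamma\setminus\Gamma^p$ and $\zeta\in\mu_{p^\infty}$. It is the open disc attached to $\Lambda_\ell=\Zp[\zeta][[\Gamma]]/(\tau-\zeta)$. Its image is a torsion line $\{\delta(\tau')=\zeta'\}$ of $\X_p$, and in suitable coordinates the map between the two discs is a polynomial. Conversely, the preimage of a torsion line is a finite union of torsion lines. If $\zeta'$ has order $p^m$, we call $m$ the \emph{level} of $\ell$.

We call $\ell$ \emph{exceptional} if it has the same image as the line of cyclotomic characters or the line of anticyclotomic characters. Exceptional lines have level zero. Their union consists of the characters factoring through $K^\ur K^\cyc$ or $K^\ac$.

We use the following known results.

\begin{theorem}[{\cite[Theorem 1.10]{Ha}}]\label{thm:harris}
If $M$ is a finitely generated torsion $\Lambda$-module, then $\rank_{\Zp}M_{\Gamma^{p^n}}=O(p^n)$.
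\end{theorem}

\begin{theorem}[{\cite[\S14]{Ka}, \cite{Ro}}]\label{thm:kato}
We have $H^1_f(K,V\otimes\chi)=0$ for all but finitely many finite order characters $\chi$ of $\Gal(K^\cyc/K)$.
\end{theorem}

\begin{theorem}\label{thm:ac}
Suppose that the conductor of $E$ is prime to the discriminant of $K$. Write the root number of $E/K$ as $(-1)^\varepsilon$ with $\varepsilon\in\{0,1\}$. Then all but finitely many finite order characters of $\Gal(K^\ac/K)$ have multiplicity $\varepsilon$ in $E(K^\ac)\otimes\overline\Q_p$.
\end{theorem}
\begin{proof}
By \cite[Theorems 1.4 and 1.5]{CV}, there is a character $\chi$ of each large order with $\ord_{s=1}L(E/K,\chi,s)=\varepsilon$. The curve does not acquire complex multiplication over $K^\ac$. Hence $\chi$ has multiplicity $\varepsilon$, by \cite{Ne3} if $\varepsilon=0$ and by \cite{YZZ,Ne2} if $\varepsilon=1$. Characters of the same order are Galois conjugate.
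\end{proof}

\section{Coleman maps and local properties}

\subsection{The universal character}
We use cyclotomic $(\vp,\Gamma)$-modules with coefficients \cite{Dee}. The acting group $\Zp^\times$ is generated by $\Delta=\mu_{p-1}$ and $\gamma=1+p$. As usual,
\[
a(\pi)=(1+\pi)^a-1,\quad \vp(\pi)=(1+\pi)^p-1,\quad \psi\Big(\sum_{i=0}^{p-1}(1+\pi)^i\vp(f_i)\Big)=f_0,
\]
and $t=\log(1+\pi)$. The $\Delta$-invariant series are the series in
\[
\varpi=-\prod_{a\in\Delta}a(\pi)\in\pi^{p-1}+\pi^p\Zp[[\pi]].
\]

Let $R=\cO_F[[\Gamma_p]]$, with maximal ideal $\m$ and augmentation ideal $\ga$, and let $\bA=\varprojlim(R/\m^n)((\pi))$. Here $\vp$ conjugates $\cO_F$ and fixes $\Gamma_p$. Consider the closed subrings
\[
\cS=\Big\{\sum a_i\pi^i: a_{-i}\in\m^i\text{ for }i>0\Big\},\qquad \cS'=\bigoplus_{i=0}^{p-1}(1+\pi)^i\vp(\cS).
\]
Since $\pi$ divides $\vp(\pi)$, we have $\cS\subset\cS'$. Also $\psi(\cS')=\cS$.

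In characteristic $p$ we have $\psi(a\pi^{pl+i})=(-1)^i\bar a\pi^l$ for $0\le i<p$, and a $\Delta$-invariant series cannot have a simple pole. Therefore
\begin{equation}\label{eq:poles}
f\text{ and }(1-\psi)f\text{ have the same pole order for }f\in k((\pi))^\Delta.
\end{equation}
Moreover, $1-\psi$ is surjective on $k((\pi))^\Delta$. Indeed, iterating $\psi$ removes poles, $\psi(\varpi)$ has constant term $1$, and $\sum_{n\ge1}\vp^n$ is a right inverse of $\psi-1$ on $\pi k[[\pi]]$.

The tautological character $G_F\to\Zp[[\Gamma_p]]^\times$ corresponds to a free $\bA$-module of rank one. The next result is a quantitative form of the overconvergence theorem \cite{CC1} for this module. As there, it rests on inverting $\gamma-1$ on the kernel of $\psi$.

\begin{proposition}\label{prop:basis}
There is a $\Delta$-invariant basis $e\equiv1\pmod\ga$ such that $\vp e=Pe$ and $\gamma e=Ge$, where $\psi(P)=1$, $P^{\pm1}\in\cS'$ and $G\in1+\m\cS$.
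\end{proposition}
\begin{proof}
Start with any $\Delta$-invariant $e\equiv1\pmod\ga$. Replacing $e$ by $(1+f)e$ with $f\in\ga^n\bA^\Delta$ changes $\psi(P)$ by $(1-\psi)f$ modulo $\ga^{n+1}$. By successive approximation we may assume $\psi(P)=1$. The relation $\gamma(P)G=\vp(G)P$ then gives
\[
(1-\psi)G=\psi\big((\gamma P-1)(G-1)\big),\qquad(\gamma-1)P=P\big(\vp(G)/G-1\big).
\]
Suppose that $P\in\cS'$ and $G\in1+\m\cS$ modulo $\m^n\bA$, which is true for $n=1$. The first identity shows that $(1-\psi)G\in\m\cS+\m^{n+1}\bA$. Applying \eqref{eq:poles} in $\m^n\bA/\m^{n+1}\bA$, we get $G\in1+\m\cS+\m^{n+1}\bA$.

Write $P-1=\sum_{i=1}^{p-1}(1+\pi)^i\vp(f_i)$. The second identity now gives
\[
((1+\pi)^i\gamma-1)f_i\in\m\cS+\m^{n+1}\bA\subset\pi\cS+\m^{n+1}\bA.
\]
The operator $\pi^{-1}((1+\pi)^i\gamma-1)-i$ sends $\pi^l$ into $\pi^l(\pi,p/\pi)\Zp[[\pi]]$. So $\pi^{-1}((1+\pi)^i\gamma-1)$ is inverted by a geometric series which preserves $\cS$ and $\m^{n+1}\bA$. Thus $f_i\in\cS+\m^{n+1}\bA$, completing the induction. Finally, $P^{-1}=\sum_{n\ge0}(1-P)^n\in\cS'$.
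\end{proof}

Write $G=1+y_0+\sum_{i\ne0}g_i\varpi^i$ and put $y_1=\bar y_0$. All these coefficients lie in $\ga$, and $g_{-i}\in\m^{1+(p-1)i}$ for $i>0$. For $\eta\in\Hom(\Gamma_p,\Zp)$, let $\partial_\eta$ be the derivative at the trivial character in the direction $\eta$, and put $\kappa(\eta)=\partial_\eta y_0$.

\begin{lemma}\label{lem:kappa}
The series $\partial_\eta G$ lies in $\cO_F[[\pi]]$, and $\kappa:\Hom(\Gamma_p,\Zp)\to\cO_F$ is a $\Gal(F/\Qp)$-equivariant isomorphism. We have $R=\cO_F[[y_0,y_1]]$ and $g_1\equiv y_1-y_0\pmod{\m^2}$.
\end{lemma}
\begin{proof}
The pair $(x,c)=(\partial_\eta P,\partial_\eta G)$ represents $\eta$ in the Herr complex, up to sign. From $(\gamma-1)x=(\vp-1)c$ and $\psi x=0$ we get $\psi c=c$. By \eqref{eq:poles}, applied modulo successive powers of $p$, the series $c$ has no pole. So $\kappa(\eta)=c(0)$. Any other $\Delta$-invariant representative with $\psi x=0$ changes $c$ by $(\gamma-1)f$ with $\psi f=f$. Such an $f$ has no pole, so $c(0)$ depends only on $\eta$. This gives the equivariance.

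Now work modulo $p$ and write $c=c_0+c_1\varpi+\cdots$. The constant term of $\psi c=c$ gives $c_1=\bar c_0-c_0$, which is the asserted congruence. Suppose that $c_0=0$. Then $c\in\pi^pk[[\pi]]$, and inverting $\gamma-1$ as above gives $x\in k[[\pi]]$. After subtracting a coboundary, $x$ is constant, and then $c=0$. So $\eta\bmod p$ is unramified, hence zero. Thus $\kappa$ is an isomorphism. The linear parts $\kappa,\bar\kappa$ of $y_0,y_1$ are therefore independent modulo $p$.
\end{proof}

Put $\rho=\max(|y_0|,|y_1|)$, a function on $\X_p$. Let $\tau_1,\tau_2$ be any basis of $\Gamma_p$, and put $u=\delta(\tau_1)-1$ and $v=\delta(\tau_2)-1$. Lemma~\ref{lem:kappa} gives
\begin{equation}\label{eq:uv}
\rho=\max(|u|,|v|),\qquad |y_0|=|y_1|\ \text{ whenever }|v|<|u|.
\end{equation}
Each $y_j$ is a coordinate on every torsion line of $\X_p$. A character of order $p^m>1$ has $|y_0|=|y_1|=r_m$.

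\begin{lemma}\label{lem:psi}
Let $\bD$ be an \'etale $\vp$-module over $\bA$, with a basis in which the inverse of the matrix of $\vp$ has entries in $\cS'$. Then every $z\in\bD^{\psi=1}$ has coordinates in $\pi^{-1}\cS$.
\end{lemma}
\begin{proof}
Let $\bD_\cS$ be the $\cS$-span of the basis. As $\pi^p/\vp(\pi)$ is a unit of $\cS'$, we have $\psi(\pi^{-pl}\bD_\cS)\subset\pi^{-l}\bD_\cS$. Modulo $\m^n$, the element $z$ lies in $\pi^{-p^a}\bD_\cS$ for some $a$. Now use $z=\psi^az$.
\end{proof}

\subsection{Cohomology on annuli}
Let $U$ be a reduced affinoid mapping to $\X_p$, and put $\mu=\max(|p|,\sup_U\rho)$. For an interval $I\subset(\mu,1)$, let $\cR_I$ be the ring of analytic functions on $U\times\{|\pi|\in I\}$. We write $|\cdot|_r$ for the Gauss norm at radius $r$. For $r>\mu$ we have $|G-1|_r\le\mu$ and $|P-1|_{r^{1/p}}<1$. Since $\cO_F\otimes\cO(U)=\cO(U)^2$, extension of scalars gives
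\[
D_I=D_{0,I}\oplus D_{1,I},\qquad D_{j,I}=\cR_Ie_j,\qquad\gamma e_j=G_je_j,
\]
with $G_0=G$, $G_1=\bar G$, $\vp e_1=Pe_0$ and $\vp e_0=\bar Pe_1$. The maps $\vp:D_I\to D_{I^{1/p}}$ and $\psi:D_{I^{1/p}}\to D_I$ are now $\cO(U)$-linear and interchange the summands. At a classical point $\delta$, the union $D=\bigcup_rD_{[r,1)}$ is $\Drig(\delta)$.

The construction respects products of characters, in families:
\begin{equation}\label{eq:tensor}
D_{j,I}(\delta)\otimes D_{j,I}(\epsilon)\cong D_{j,I}(\delta\epsilon),\qquad e_j\otimes e_j\mapsto fe_j,\quad|f|=1.
\end{equation}
Indeed, such an isomorphism exists over the ring $\bA$ attached to $\Gamma_p\times\Gamma_p$. Lemma~\ref{lem:psi} holds for that ring and shows that $f^n\in\pi^{-1}\cS$ for every $n\in\Z$.

For closed $I$, put $M_j(I)=D_{j,I}^\Delta/(\gamma-1)$. We call a module \emph{acyclic} if $\gamma-1$ is bijective on its $\Delta$-invariants. For $0<i<p$, the operator $\gamma-1$ acts on $(1+\pi)^i\vp(D_{j,I})$ through $(1+\pi)^iG_j\gamma-1$. This is $i\pi$ plus an operator of smaller norm at each radius in $I$. Hence $D_{I^{1/p}}^{\psi=0}$ is acyclic, and $\psi$ identifies the kernels and cokernels of $\gamma-1$ on $D_{j,I^{1/p}}^\Delta$ and $D_{1-j,I}^\Delta$.

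Let $D^\flat$ be $D$ with the action of $\vp$ on $D_1$ multiplied by $-1/p$. Its cohomology is that of $C(D^\flat,D^\flat)$, where
\[
C(X,Y)=[X^\Delta\to X^\Delta\oplus Y^\Delta\to Y^\Delta]
\]
has differentials $f\mapsto((\gamma-1)f,(\psi-1)f)$ and $(f,g)\mapsto(\psi-1)f-(\gamma-1)g$. This complex is perfect, commutes with base change and has Euler characteristic $-2$ \cite[\S4.4]{KPX}. At a classical point, $D^\flat$ is the rank one module of a character of $F^\times$ sending $p$ to $-1/p$. A character with non-zero $H^0$ or $H^2$ sends $p$ to a power of $p$ \cite[Proposition 6.2.8]{KPX}. Therefore $H^0=H^2=0$, and
\[
\cH=H^1(D^\flat)
\]
is a vector bundle of rank two on $\X_p$ whose formation commutes with base change.

As in \cite{KL}, cohomology can be computed on a fundamental annulus for $\vp$.

\begin{lemma}\label{lem:MV}
Let $r>\mu$ and $I=[r,r^{1/p}]$. The natural maps
\[
C(D^\flat,D^\flat)\longleftarrow C(D^\flat_{[r,1)},D^\flat_{[r,1)})\longrightarrow C(D^\flat_I,D^\flat_{\{r\}})
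\]
are quasi-isomorphisms. If $r=a_0<\dots<a_d=r^{1/p}$ and each $D_{\{a_l\}}$ is acyclic, then $(f,g)\mapsto f$ induces
\[
\cH(U)\cong\bigoplus_{l=1}^d\big(M_0([a_{l-1},a_l])\oplus M_1([a_{l-1},a_l])\big).
\]
\end{lemma}
\begin{proof}
We drop the symbol $\flat$. The left map is a quasi-isomorphism because $\psi$ is locally nilpotent on $D/D_{[r,1)}$.

Put $I_n=I^{1/p^n}$, $X=\prod_{n\ge0}D_{I_n}$ and $Y=\prod_{n\ge1}D_{I_{n-1}\cap I_n}$. The map $\partial:X\to Y$ given by $(\partial f)_n=f_n-f_{n-1}$ is onto with kernel $D_{[r,1)}$, since the annulus is quasi-Stein. Also $\psi-1$ is onto on $X$ and on $Y$. The total complex of $\partial$ and $\psi-1$ is thus quasi-isomorphic to both of its subcomplexes
\[
[D_{[r,1)}\xrightarrow{\psi-1}D_{[r,1)}]\quad\text{and}\quad[X^{\psi=1}\xrightarrow{\partial}Y^{\psi=1}].
\]
It maps to $[D_I\xrightarrow{\psi-1}D_{\{r\}}]$ by $f\mapsto f_0$ and $(f,g)\mapsto f_0-\psi g_1$. On the first subcomplex this map is restriction. On the second it is onto, and its kernel consists of products of the acyclic modules $D^{\psi=0}$. This proves the first assertion. The second follows from the exact sequences
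\[
0\to D_{[a,c]}\to D_{[a,b]}\oplus D_{[b,c]}\to D_{\{b\}}\to0.\qedhere
\]
\end{proof}

\subsection{Critical radii}
Let $\delta\in\X_p$ satisfy $\rho>|p|$. Its \emph{critical radii} $\sigma_0,\sigma_1\in[0,\infty]$ are defined by
\[
\sigma_j^{p(p-1)}=|y_j|^p/|y_{1-j}|.
\]
Its \emph{window} is the open interval of radii $r$ around $\rho^{1/p}$ such that
\[
\theta^{2p}\max(\rho,|p|/\rho)<1,\qquad\text{where }\theta=\max(r^p/\rho,\ \rho/r^p).
\]
Put $\Omega=\{|y_0|=|y_1|>|p|\}$. On $\Omega$ both critical radii equal $\rho^{1/p}$.

For $f=\sum_{i=0}^{p-1}(1+\pi)^i\vp(f_i)$ on the circle $|\pi|=r$, put $s=r^p$ and $\|f\|=\max_i|f_i|_s$. This norm is submultiplicative, $\Delta$-invariant and equivalent to $|\cdot|_r$.

\begin{proposition}\label{prop:crit}
\textup{(a)} Suppose that, for all $\delta\in U$, the closed interval $I$ lies in the window and does not contain $\sigma_j$. Then $D_{j,I}$ is acyclic.

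\textup{(b)} Suppose that $U$ maps to $\Omega$. Let $D_j^{\mathrm{cr}}$ be the module of $\Delta$-invariant sections of $D_j$ on $\{|\vp(\pi)|=|y_j|\}$. Then
\[
D_j^{\mathrm{cr}}=\cO(U)\varpi e_j\oplus(\gamma-1)D_j^{\mathrm{cr}}.
\]
The resulting form $\lambda_j:D_j^{\mathrm{cr}}\to\cO(U)$ satisfies $|\lambda_j(fe_j)|\le\|f\|$ at each classical point.

Both assertions remain true if $G_j$ is multiplied by a $\Delta$-invariant element of $1+\vp(\varpi)\Zp[[\pi]]$.
\end{proposition}
\begin{proof}
Fix $\delta$ and a radius $r$ in its window, so that $s>\max(|p|,\rho^2)$. We identify $fe_j$ with the column $(f_0,\dots,f_{p-1})$. Let $\mathbf1$ be the column of ones.

The action of $\gamma$ on $f$ sends $f_i$ to $(1+\pi)^i\gamma f_i$. This differs from multiplication by $1+i\pi$ by an operator of norm at most $\max(|p|,s^2)$. Next, $\pi^p\equiv\vp(\pi)\pmod p$ gives $\|\pi^{\pm p}\|\le s^{\pm1}$. Hence
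\[
\|g_i\varpi^i\|\le\rho s\quad(i\ge2),\qquad\|g_{-i}\varpi^{-i}\|\le\rho(\rho^{p-1}/s)^i\le\rho^2\quad(i\ge1).
\]
Since $\varpi\equiv\sum_{i<p}(1+\pi)^i$ modulo $(p,\pi^p)$, multiplication by $\varpi$ differs from $\mathbf1\mathbf1^{\mathrm t}$ by an operator of norm at most $s$. The optional extra factor changes $G_j$ by at most $s^{p-1}$. By Lemma~\ref{lem:kappa}, $\gamma-1$ therefore acts on $D_j$ as $\mathsf M+\mathsf E$, where
\[
\mathsf M=y_j+\pi\diag(0,1,\dots,p-1)+(y_{1-j}-y_j)\mathbf1\mathbf1^{\mathrm t},\qquad\|\mathsf E\|\le\max(|p|,\theta^2\rho^2).
\]
If $Q(y)=\prod_{i<p}(y+i\pi)\equiv y^p-y\pi^{p-1}\pmod p$, then
\begin{equation}\label{eq:det}
\det\mathsf M=Q(y_j)+(y_{1-j}-y_j)Q'(y_j)\equiv y_j^p-y_{1-j}\pi^{p-1}\pmod p.
\end{equation}
This is a congruence of forms of degree $p$ in $y_0,y_1,\pi$.

In case (a), the two terms on the right of \eqref{eq:det} have different absolute values. The larger is at least $\rho^p\theta^{1-p}$, which exceeds the error $|p|(\theta\rho)^p$. So $\mathsf M$ is invertible over $\cR_{I^p}$, and $\|\mathsf M^{-1}\|\le\theta^{2p-2}/\rho$. By the definition of the window, $\|\mathsf M^{-1}\mathsf E\|<1$. The bound is uniform on the compact set $U\times I$, and (a) follows.

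In case (b), put $X=\pi/y_j$. The unit ball consists of the columns over $\cO(U)^\circ\langle X^{\pm1}\rangle$. Reduce modulo the topologically nilpotent elements of $\cO(U)$. Then $(\gamma-1)/y_j$ becomes $\mathsf M/y_j$, which is injective with determinant $1-(y_{1-j}/y_j)X^{p-1}$. Modulo multiples of $\mathbf1$, this matrix is diagonal with pairwise coprime entries $1+iX$. So its cokernel is generated by $\mathbf1$, with annihilator generated by the determinant. The cokernel is thus free with basis $X^i\mathbf1$, $0\le i\le p-2$.

By completeness, the unit ball is the direct sum of its image under $(\gamma-1)/y_j$ and the free $\cO(U)^\circ$-module on the elements $(\vp(\pi)/y_j)^i\varpi e_j$, $0\le i\le p-2$. The group $\Delta$ acts on their reductions by distinct characters. Taking invariants gives (b).
\end{proof}

Let $\Omega^+\supset\Omega$ be the open set where $\rho>|p|$ and both critical radii lie in the window. It is defined by a connected set of values of $(|y_0|,|y_1|)$, so it is connected. Locally on $\Omega^+$, choose a closed interval $I$ inside the window with $\sigma_0,\sigma_1$ in its interior. Lemma~\ref{lem:MV} and Proposition~\ref{prop:crit}(a) give a decomposition
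\[
\cH=M_0(I)\oplus M_1(I)\oplus M',
\]
where $M'$ comes from the rest of a fundamental annulus. It is independent of $I$, by the same results. At a point of $\Omega$, the form $\lambda_j$ is non-zero on $M_j(I)$. Since $\cH$ has rank two, each $M_j(I)$ has rank one and $M'=0$ throughout $\Omega^+$.

We let $\Pi\in\End(\cH|_{\Omega^+})$ be the projector onto $M_0(I)$. On $\Omega$ its kernel is $\ker\lambda_0$ and its image is $\ker\lambda_1$.

\subsection{Signed Coleman maps}
Choose a basis $\nu_1,\nu_2$ of $\Dcris(V)$ over $\Qp$ with $\nu_2\in\mathrm{Fil}^0$, $\vp\nu_1=\nu_2$ and $\vp\nu_2=-\nu_1/p$. We use the following variants of Pollack's half-logarithms \cite{Po}:
\[
q=1+\sum_{a\in\Delta}(1+\pi)^{pa},\qquad t_1=\prod_{n\ge0}\frac{\vp^{2n}(q)}p,\qquad t_2=\vp(t_1).
\]
Their zeros are simple. They are the points $\zeta-1$ with $\zeta$ of order $p^n$, where $n\ge2$ is even for $t_1$ and odd for $t_2$.

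By \cite{Be2}, $\Drig(V)$ consists of the series with values in $\Dcris(V)$ whose image under $\vp^{-n}$ lies in $\mathrm{Fil}^0$ for $n\gg0$. So it has the basis $b_i=t_i\nu_i$ (compare \cite{BLZ}), and
\[
\vp b_1=b_2,\qquad\vp b_2=-b_1/q,\qquad\gamma b_i\in(1+\vp(\varpi)\Zp[[\pi]])\,b_i.
\]
This basis defines a Galois stable lattice in $V$. We may take it to be $T$, since $E[p]$ is irreducible over $\Qp$. The module attached to $T\otimes\Zp[[\Gamma_p]]$ over $F$ is then $\bD=\bA eb_1\oplus\bA eb_2$. As $E(F(\mu_{p^\infty}))[p]=0$, local duality and \cite{CC2,Dee} show that
\[
\HH:=H^1(F,T\otimes\Zp[[\Gamma_p]])=\bD^{\Delta,\psi=1}/(\gamma-1)
\]
is free of rank four and commutes with base change.

The matrices $\diag(a,\bar a)$ for $a\in\cO_F$ define an action of $\cO_F$ on $T|_{G_F}$. It makes $\HH$ a free $R$-module of rank two, and it preserves the Bloch--Kato subspaces $H^1_f$.

For $z\in\HH$, $i\in\{1,2\}$ and $j\in\{0,1\}$, apply the form of Proposition~\ref{prop:crit}(b) to the component of $z$ in $D_jb_i$. We call the result $\Col_{i,j}(z)$. It is an analytic function on $\Omega$ defined over $F$. By Lemma~\ref{lem:psi} and the inequality $\|\pi^{-1}\|\le1/s$,
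\begin{equation}\label{eq:bounded}
|\Col_{i,j}(z)|\le1/\rho<1/|p|.
\end{equation}
We extend these maps linearly to base changes of $\HH$, and put
\[
\det\Col_i(z_1\wedge z_2)=\Col_{i,0}(z_1)\Col_{i,1}(z_2)-\Col_{i,0}(z_2)\Col_{i,1}(z_1).
\]

The module $D\otimes\Dcris(V)$ is the direct sum of $D_0\nu_1\oplus D_1\nu_2=D^\flat$ and $D_0\nu_2\oplus D_1\nu_1$. The map $1\otimes\vp$ identifies the second summand with the first. The two projections induce maps $\iota',\iota'':\HH\to\cH(\X_p)$. The first is $\cO_F$-linear and the second is conjugate-linear.

\begin{proposition}\label{prop:Col}
Let $\delta\in\Omega$ be a classical point with $\rho>r_1$.

\textup{(a)} Suppose that $\rho\ne r_m$ for all $m$. Then $(\iota',\iota''):H^1(F,V\otimes\delta)\to\cH_\delta^2$ is bijective. The forms $\Col_{1,0},\Col_{1,1},\Col_{2,0},\Col_{2,1}$ have the same kernels as $\lambda_0\iota',\lambda_1\iota'',\lambda_0\iota'',\lambda_1\iota'$ respectively.

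\textup{(b)} Suppose that $\delta$ has order $p^m$ and $i\equiv m+1\pmod2$. Then $\Col_{i,0}$ and $\Col_{i,1}$ vanish on $H^1_f(F,V\otimes\delta)$.
\end{proposition}
\begin{proof}
The module $\Drig(V\otimes\delta)=\bigoplus D_jb_i$ computes Galois cohomology \cite{Liu}. The proof of Lemma~\ref{lem:MV} applies to it, as $q$ is invertible for $|\pi|>r_2$. Cut the annulus just below and just above $\rho^{1/p}$. Proposition~\ref{prop:crit} shows that the four forms $\Col_{i,j}$ are independent on the four-dimensional space $H^1(F,V\otimes\delta)$. In case (a), both $t_i$ are units on the critical circle, so $D_jb_i=D_j\nu_i$ there. This proves the assertion about kernels, and bijectivity follows.

In case (b), let $z\in H^1_f$ correspond to an extension $V'$ of the trivial representation by $V\otimes\delta$. Since $\Dcris(V\otimes\delta)=0$, the element $1$ has a unique lift to $\Dcris(V')$, and this lift is fixed by $\vp$. We have $\Dcris(V')=\Drig(V')[1/t]^{\Zp^\times}$ by \cite[Th\'eor\`eme 3.6]{Be1}. So the extension splits after inverting $t$, and $z=(\gamma-1)f$ with $f\in\Drig(V\otimes\delta)[1/t]$.

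Take a small interval $I$ around $r_{m+1+2n}$, with $n$ large. On $I$ the function $t_i$ is a unit, so $D_jb_i\cong D_j$. By \eqref{eq:tensor}, $D_{j,I}^{\otimes p^m}$ is trivial, so $\gamma$ has finite order on $D_{j,I}/t$. Hence $D_{j,I}[1/t]/D_{j,I}$ has no $\gamma$-invariants. The component of $f$ in $D_jb_i[1/t]$ therefore has no pole on $I$. Applying $\psi^{2n}$, we find that the component of $z$ in $D_jb_i$ lies in the image of $\gamma-1$ on the critical circle $|\pi|=r_{m+1}$.
\end{proof}

\section{Non-vanishing along torsion lines}

Let $\ell\subset\X$ be a torsion line of level $m$, and let $\ell^+\subset\ell$ be the preimage of $\Omega^+$. By \eqref{eq:uv}, $\ell^+=\{\rho>|p|\}$ if $m=0$. If $m\ge1$, then $\ell^+=\{|y_0|,|y_1|>c_m\}$ for some $c_m<r_m$. In both cases $\ell^+$ is the complement of finitely many closed discs, so it is connected. This section proves the following result.

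\begin{theorem}\label{thm:local}
Suppose that $\ell$ is not exceptional. Let $N\in\End(\cH|_\ell)$ satisfy $\Tr(N\Pi)=0$ on $\ell^+$. Then $\det N=0$.
\end{theorem}

\begin{corollary}\label{cor:line}
Suppose that $\ell$ is not exceptional. Let $z_1,z_2\in\HH\otimes\Lambda_\ell$ be linearly independent over $\cO_F\otimes\Lambda_\ell$. Then neither function $\det\Col_i(z_1\wedge z_2)$ vanishes identically near the boundary of $\ell$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:Col}(a), the pairs $\iota'z_1,\iota'z_2$ and $\iota''z_1,\iota''z_2$ are both generic bases of $\cH|_\ell$. So there are $N\in\End(\cH|_\ell)$ and a function $d\ne0$ with $N(\iota''z_l)=d\cdot\iota'z_l$ for $l=1,2$, and $\det N\neq0$.

Suppose that $\det\Col_1(z_1\wedge z_2)$ vanishes near the boundary. At a general point there with $\rho\notin\{r_1,r_2,\dots\}$, a non-trivial combination $z$ of $z_1,z_2$ satisfies $\lambda_0\iota'z=\lambda_1\iota''z=0$. Thus $N$ maps the image of $\Pi$ into its kernel. So $\Tr(N\Pi)=0$ on an open set, and hence on $\ell^+$. This contradicts Theorem~\ref{thm:local}. For $i=2$, exchange $\iota'$ and $\iota''$.
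\end{proof}

\subsection{Eigenvectors near the trivial character}
Put $I_*=[|p|^{3/5},|p|^{2/5}]$.

\begin{lemma}\label{lem:eigen}
Over $\{\rho\le|p|^{3/4}\}\subset\X_p$ there are analytic functions $x_j$ and elements $h_j\in\cR_{I_*}^\Delta$ with $|h_j|<r_1$, such that $e_j'=\exp(-h_j)e_j$ satisfies
\[
\gamma(t^ne_j')=(1+p)^{n-x_j}\,t^ne'_j\qquad(n\in\Z).
\]
Both $x_j$ vanish at the trivial character. Their derivatives there are $\partial_\eta x_0=-\kappa(\eta)/\log(1+p)$ and $\partial_\eta x_1=-\overline{\kappa(\eta)}/\log(1+p)$.
\end{lemma}
\begin{proof}
On $|p|^{3/4}<|\pi|<|p|^{1/4}$, the function $t$ is a coordinate with $|t|=|\pi|$, and $|\log G_j|\le|p|^{3/4}$. Write $\log G_j=\sum a_nt^n$, where $n$ runs over $(p-1)\Z$. Put
\[
x_j=-\frac{a_0}{\log(1+p)},\qquad h_j=\sum_{n\ne0}\frac{a_nt^n}{(1+p)^n-1}.
\]
On $I_*$, the $n$th term of $h_j$ has valuation at least $\frac34+\frac3{20}|n|_\infty-1-\ord_pn$. Since $|n|_\infty\ge4\cdot5^{\ord_pn}$, this is at least $\frac7{20}>\frac1{p-1}$, and it tends to infinity. The derivatives are given by Lemma~\ref{lem:kappa}.
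\end{proof}

\begin{lemma}\label{lem:period}
Let $m\ge1$ and let $I\subset(r_m,r_{m+1})$ be a closed interval. Let $\ell_0$ be a torsion line through the trivial character. Arbitrarily near $1$ there is $\epsilon\in\ell_0$ of infinite order such that $D_{0,I}(\epsilon)$ has a $\Zp^\times$-invariant generator $t^nwe_0$, with $n>0$ and $|w|=1$.
\end{lemma}
\begin{proof}
Let $j\equiv m\pmod2$. Since $x_j$ is a local coordinate on $\ell_0$ at $1$, we can choose $\epsilon\neq1$ near $1$ with $x_j(\epsilon)=n$ a positive multiple of $p-1$. Then $t^ne'_j$ is invariant. Apply $\vp^m$ and take logarithms, using $|P-1|<1$. We obtain a $\Delta$-invariant function $h$ on $I_*^{1/p^m}\subset(r_m,r_{m+1})$ with
\[
(\gamma-1)h=\log G_0+n\log(1+p).
\]
The right side is analytic on all of $r_m<|\pi|<r_{m+1}$. Hence so is $(\gamma^{p^a}-1)h$ for every $a$. On any closed subannulus, the series $\log(\gamma^{p^a})$ converges for large $a$ to a non-zero multiple of $t(1+\pi)\,d/d\pi$. As $t$ has no zero on the open annulus, $dh/d\pi$ extends to it, and so does $h$.

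For large $a$, the element $t^{np^a}\exp(-p^ah)e_0^{\otimes p^a}$ is defined on $I$ and invariant. By \eqref{eq:tensor}, the character $\epsilon^{p^a}$ has the required property.
\end{proof}

\subsection{The positive level case}
Suppose that $m\ge1$ and, for a contradiction, that $\det N\ne0$.

Fix a component of $\{|y_0|<r_m\}$ in $\ell$. It is an open disc on which $|y_1|=\rho=r_m$, and it contains finitely many zeros of $y_0$. Take $c'<c<r_m$ close to $r_m$. In this component, $U=\{|y_0|\le c\}$ is a closed disc and $U'=\{c'\le|y_0|\le c\}\subset\ell^+$ is an annulus at its edge.

\begin{lemma}\label{lem:Theta}
There are a character $\epsilon$ of infinite order, with translation by $\epsilon$ preserving $U$ and each circle of $U'$, and an isomorphism $\Theta:\cH|_U\to\epsilon^*\cH|_U$ with the following properties. Over $U'$, it commutes with $\Pi$. If it acts by the units $s_0$ and $s_1$ on bases of the image and the kernel of $\Pi$, then $|s_0|>|s_1|$ and $|s_0|$ is not constant on $U'$.
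\end{lemma}
\begin{proof}
On $U$ we have $\sup\sigma_0<r_{m+1}<\inf\sigma_1$. Choose $a,b$ in the window with
\[
\sup\sigma_0<a<r_{m+1}<b<\inf\sigma_1.
\]
By Proposition~\ref{prop:crit}(a), $D$ is acyclic over $U$ on $[a,b]$ and at its endpoints. Put $I=[b^p,a]\subset(r_m,r_{m+1})$. Lemma~\ref{lem:MV} with $r=b^p$ gives
\[
\cH(U)=M_0(I)\oplus M_1(I).
\]

Over $U'$, choose closed intervals $I_0$ below $a$ and $I_1$ above $b$, inside the window, with $\sigma_j$ in the interior of $I_j$. The decomposition defining $\Pi$ is
\begin{equation}\label{eq:two}
\cH(U')\cong M_0(I_0)\oplus M_1(I_1)\cong M_0(I_0)\oplus M_0(I_1^p),
\end{equation}
where the second isomorphism is given by $\psi$. Both $I_0$ and $I_1^p$ lie in $I$, and the narrowness of the window gives $\sigma_1^p<\sigma_0$. So \eqref{eq:two} factors through $M_0(I)$. Thus $M_0(I)$ has rank two, and $\cH(U)=M_0(I)$.

Apply Lemma~\ref{lem:period} to $I$ and the line through $1$ parallel to $\ell$, taking $\epsilon$ close enough to $1$. By \eqref{eq:tensor}, tensoring with $t^nwe_0$ defines an isomorphism $\Theta$ on $M_0(I)$. It is compatible with restriction to subintervals, so it preserves \eqref{eq:two}.

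Now restrict to a circle of $U'$. The quotient norm on the finite module $M_0(I_0)$ is equivalent to the norm given by a basis. For the quotient norm, the $l$th iterate of $\Theta$ has norm at most $\sup_{r\in I_0}|t^{nl}|_r$, for every $l\in\Z$. Let $l\to\pm\infty$ and then shrink $I_0$ to $\sigma_0$. We get $|s_0|=|t|^n_{\sigma_0}$. In the same way $|s_1|=|t|^n_{\sigma_1^p}$. The lemma follows, because $|t|_r$ is strictly increasing in $r$ and $\sigma_0$ varies with $|y_0|$.
\end{proof}

Let $\mathcal K\subset\mathcal K'$ be the fraction fields of $\cO(U)$ and $\cO(U')$. The space
\[
\mathcal N=\{N'\in\End(\cH(U))\otimes\mathcal K:\Tr(N'\Pi)=0\}
\]
is stable under $\Theta$. In a basis adapted to $\Pi$, the space $\mathcal N\otimes\mathcal K'$ lies in the span of the elementary matrices $E_{01},E_{10},E_{11}$. On these, $\Theta$ acts by factors with the distinct Gauss norms $|s_0/s_1|$, $|s_1/s_0|$ and $1$. Translation by $\epsilon$ preserves Gauss norms, so the three lines are pairwise non-isomorphic difference modules. Hence $\mathcal N\otimes\mathcal K'$ is spanned by some of these matrices. Since $\det N\neq0$, it contains both $E_{01}$ and $E_{10}$.

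Inside the traceless endomorphisms, the orthogonal complement of the traceless part of $\mathcal N$ is therefore a $\Theta$-stable line over $\mathcal K$. Over $\mathcal K'$ it is spanned by $2\Pi-1$. As $\cO(U)$ is a principal ideal domain, the intersection of this line with $\End(\cH(U))$ has a generator $J$, and $\Theta$ multiplies $J$ by a unit.

The zeros of $\det J$ form a finite set stable under translation by $\epsilon$, so there are none. A unit on a closed disc is a constant times a square, since $p$ is odd. After rescaling we have $J^2=1$, and so $J=\pm(2\Pi-1)$ on $U'$. Thus $\Pi$ extends to $U$, and its image is a $\Theta$-stable line bundle on $U$. Then $\Theta$ acts on a basis of this bundle by a unit of $\cO(U)$, which has constant absolute value. This contradicts Lemma~\ref{lem:Theta} and proves Theorem~\ref{thm:local} for $m\ge1$.

\subsection{The level zero case}
Suppose that $m=0$. Choose $\delta_0\in\ell$ trivial on $\Gamma_p$. Let $B$ be the component of $\{\rho\le|p|^{3/4}\}$ in $\ell$ containing $\delta_0$. It is a closed disc. By Lemma~\ref{lem:eigen}, both $x_j$ are local coordinates at $\delta_0$, and
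\[
\frac{dx_1}{dx_0}(\delta_0)=\overline{\kappa(\eta)}/\kappa(\eta),
\]
where $\eta$ is the direction of the image of $\ell$. This number has norm one, so it lies in $\Qp$ only if it is $\pm1$. By Lemma~\ref{lem:kappa}, that happens only if $\ell$ is exceptional. Hence, for large $a$, the function $x_1$ takes no value in $\Zp$ on the small disc
\[
U=\{|x_0-p^a|\le|p|^{2a}\}
\]
near $\delta_0$. We use $x=x_0$ as a coordinate on $U$.

Put $r=|p|^{1/2}$ and $I=[r,r^{1/p}]$. The elements $t^ne_j'$ with $n\in(p-1)\Z$ form an orthogonal basis of $D^\Delta_{j,\{r\}}$, and $|(1+p)^{n-x_j}-1|=|p(n-x_j)|$. So $D_{j,\{r\}}$ is acyclic over any affinoid on which $x_j$ avoids $\Zp$.

Let $B^\circ$ be the set of points of $B$ where neither $x_j$ lies in $\Zp$. It is the complement of a compact set of classical points, so it is connected. On $B^\circ$, Lemma~\ref{lem:MV} gives $\cH=M_0(I)\oplus M_1(I)$. Where $\rho>|p|$, the critical radius is interior to $I$, so this is the decomposition defining $\Pi$. Thus $\Pi$ extends to $B^\circ$, and $\Tr(N\Pi)=0$ there.

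Fix a basis of $\cH(U)$, and let $\mathcal I=U\cap(p-1)\Z$.

\begin{lemma}\label{lem:series}
On $U\setminus\Zp$ we have
\[
\Pi(x)=\Pi_0(x)+\sum_{n\in\mathcal I}\frac{Y_n}{x-n},
\]
where $\Pi_0$ is analytic on $U$. The constant matrices $Y_n$ are all non-zero, and their norms decay exponentially in $|n|_\infty$.
\end{lemma}
\begin{proof}
Use the complex $C^\bullet=C(D^\flat_I,D^\flat_{\{r\}})$ over $U$. Its only cohomology is $\cH(U)$, and $C^2$ has an orthogonal basis. By the open mapping theorem, $C^1\cong C^0\oplus\cH(U)\oplus C^2$ as Banach modules. Let $\mathrm{pr}:C^1\to\cH(U)$ be the projection. At each point it sends a cocycle to its class.

By Lemma~\ref{lem:MV}, a class $z\in\cH(U)$ is represented by a cocycle $(f,g)$ converging for $|\pi|\ge|p|^{3/5}$. Let $f_0$ be the component of $f$ in $D_0$. For $x\notin\Zp$,
\[
\Pi z=\mathrm{pr}\big(f_0,\ (\gamma-1)^{-1}(\psi f_0-f_0)\big).
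\]
The term $\psi f_0$ lies in $D_{1,\{r\}}$, which is acyclic over $U$, so its contribution is analytic. Write $f_0=\sum a_n(x)t^ne'_0$ on $I_*$. As $r$ is interior to $I_*$, the terms decay exponentially at radius $r$. The operator $(\gamma-1)^{-1}$ divides the $n$th term by $p(x-n)$ times a unit of absolute value one. This gives the expansion. It also shows that $Y_nz$ is a fixed non-zero multiple of $a_n(n)$ times the class of $(0,t^ne_0')$ at $x=n$.

Specialize at $x=n$. First, the class of $(0,t^ne'_0)$ is non-zero. Otherwise it is the coboundary of a non-zero $\gamma$-invariant element of $D_I^\Delta$. But $D_{1,\{r\}}$ is acyclic, and hence so is $D_{0,\{r^{1/p}\}}$. Each component of an invariant element thus vanishes on a boundary circle, and so vanishes identically.

Second, $a_n(n)\neq0$ for some class. Let $\mathrm{co}$ denote the coefficient of $t^ne_0'$ on $D^\Delta_{0,\{r\}}$. It kills the image of $\gamma-1$. Laurent polynomials in $\varpi$ are dense on circles and $\psi$ is surjective. So there are Laurent polynomial multiples $f_j$ of $e_j$ with $\mathrm{co}(f_0)=\mathrm{co}(\psi f_1)=1$. The series $\psi f_1-f_0$ converges on $I_*$ and has no $n$th term. Since $|n-n'|\ge|n-n'|_\infty^{-1}$ for $n'\neq n$, it lies in the image of $\gamma-1$ at radius $r$. So does $\psi f_0-f_1\in D_{1,\{r\}}$. Hence $f_0+f_1$ is the first entry of a cocycle with $a_n(n)=1$.
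\end{proof}

Fix $\omega\in\cO_F$ with residue outside $\mathbb F_p$. For $n\in\mathcal I$, let $x=n+\xi$, where $\xi=p^l\omega$ and $l\to\infty$. Then $|x-n'|\ge|n-n'|\ge|n-n'|_\infty^{-1}$ for $n'\ne n$. Lemma~\ref{lem:series} gives
\[
\Pi(n+\xi)=Y_n\xi^{-1}+A+A'\xi+O(\xi^2),
\]
where the matrices $A,A'$ depend on $n$ and the norm of $A'$ is $O(|n|_\infty^2)$.

Since $\Tr\Pi=1$ and $\det\Pi=0$, the matrix $Y_n$ is nilpotent. After a constant isometric change of basis, $Y_n=\left(\begin{smallmatrix}0&\beta\\0&0\end{smallmatrix}\right)$ with $\beta\ne0$. The coefficients of $\xi^{-1}$ in $\det\Pi=0$ and $\Tr(N\Pi)=0$ give $A_{21}=0$ and $N_{21}(n)=0$. The constant terms give
\[
A_{11}+A_{22}=1,\qquad A_{11}A_{22}=\beta A'_{21},
\]
\[
N_{11}(n)A_{11}+N_{22}(n)A_{22}=-\beta\,\frac{dN_{21}}{dx}(n).
\]
As $|n|_\infty\to\infty$, the number $\beta$ tends to zero exponentially. So one of $A_{11},A_{22}$ is close to $0$ and the other is close to $1$. Since $N$ and its derivative are bounded on $U$, it follows that
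\[
\det N(n)=N_{11}(n)N_{22}(n)\longrightarrow0.
\]
Every point of $U\cap\Zp$ is a limit of elements $n\in\mathcal I$ with $|n|_\infty\to\infty$. Hence $\det N$ vanishes on $U\cap\Zp$, and so on $\ell$. This completes the proof of Theorem~\ref{thm:local}. \qed

\section{Mordell--Weil ranks}

\subsection{$p$-adic valuations of power series}
Let $\tau_1,\tau_2$ be a basis of $\Gamma_p$, with coordinates $u,v$ as in \eqref{eq:uv}. Put
\[
\mathcal C=\{|p|\le|u|^2,\ |v|\le|u|^2\}\subset\Omega.
\]
Call a sequence of finite order characters $\chi_n$ \emph{spread out} if the order of $\chi_n(\tau_2)$ tends to infinity, and so does the ratio of the order of $\chi_n(\tau_1)$ to it. Such a sequence eventually lies in $\mathcal C$. The next lemma adapts Monsky's method \cite{Mo} to $\mathcal C$.

\begin{lemma}\label{lem:monsky}
Let $f\ne0$ be a bounded analytic function on $\mathcal C$ defined over $F$. If $(\chi_n)$ is spread out, then $f(\chi_n)\neq0$ for $n\gg0$.
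\end{lemma}
\begin{proof}
Write $f=\sum a_{il}u^iv^l$ with $i\in\Z$ and $l\ge0$, and put $w_{il}=\ord_pa_{il}$. Letting $|u|\to1$ shows that the coefficients are bounded, so we may assume $\min w_{il}=0$. Boundedness at $|u|^2=|v|=|p|$ gives a constant $C$ with $i\ge-2(w_{il}+l+C)$. Let $l_0$ be minimal such that some $w_{il_0}$ is zero, and let $i_0$ be the least such $i$.

Put $\alpha=\ord_pu(\chi_n)$ and $\beta=\ord_pv(\chi_n)$. Then $\beta\to0$ and $\alpha/\beta\to0$. The term of index $(i,l)$ has valuation at least
\[
w_{il}(1-2\alpha)+l(\beta-2\alpha)-2C\alpha.
\]
For $n\gg0$, this exceeds $i_0\alpha+l_0\beta$ whenever $w_{il}\ge1$ or $l>l_0$. The remaining terms have $l=l_0$ and $i\ge i_0$. So the term $(i_0,l_0)$ strictly dominates.
\end{proof}

\subsection{Global classes and Coleman maps}
Let $H^i_\Sigma(K,-)$ denote cohomology with ramification restricted to $p$ and the bad primes. For a finite order character $\chi$ of $\Gamma$, we take coefficients in $\Qp(\chi)$ and put
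\[
W_\chi=\operatorname{im}\big(H^1_\Sigma(K,V\otimes\chi)\to H^1(F,V\otimes\chi)\big).
\]
An elliptic curve has finite torsion over a local field. So the local groups $H^0$ and $H^2$ of $V\otimes\chi$ vanish at all finite places, and $H^1$ vanishes away from $p$. By Poitou--Tate duality, $W_\chi$ and $W_{\chi^{-1}}$ are exact annihilators of each other. The characters $\chi$ and $\chi^{-1}$ are conjugate over $\Qp$, so $\dim W_\chi=2$.

\begin{theorem}\label{thm:finite}
Only finitely many finite order characters $\chi$ outside the exceptional lines satisfy $W_\chi\cap H^1_f(F,V\otimes\chi)\neq0$.
\end{theorem}
\begin{proof}
Suppose that $(\chi_n)$ is a sequence of distinct such characters. Each $\chi_n$ kills an element of $\Gamma_p\setminus\Gamma_p^p$. After passing to a subsequence, these elements converge to some $\tau_2$, which we complete to a basis $\tau_1,\tau_2$. The ratio of the orders of $\chi_n(\tau_1)$ and $\chi_n(\tau_2)$ then tends to infinity. Passing to a further subsequence, we reach one of two cases:
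\begin{itemize}
\item[(A)] All $\chi_n$ lie on one torsion line $\ell$, which is not exceptional. Put $\Lambda'=\Lambda_\ell$.
\item[(B)] The sequence is spread out. Put $\Lambda'=\Lambda$.
\end{itemize}
In both cases, a non-zero element of $\cO_F\otimes\Lambda'$ vanishes at only finitely many $\chi_n$. In case (B), this follows by applying Lemma~\ref{lem:monsky} to its norm down to $R$.

The complex computing $H^\bullet_\Sigma(K,T\otimes\Lambda')$ is perfect and commutes with derived base change \cite[Chapter 4]{Ne1}. After inverting a non-zero element of $\Lambda'$, its cohomology is free, and so are the image and cokernel of localization to $\HH\otimes\Lambda'$. Hence there are $z_1,z_2\in\HH\otimes\Lambda'$ whose specializations form a basis of $W_{\chi_n}$ for $n\gg0$.

Suppose that $z_1,z_2$ are dependent over $\cO_F\otimes\Lambda'$. Then, for $n\gg0$, the space $W_{\chi_n}$ is the line spanned by $z_1(\chi_n)$ over the field $F\otimes\Qp(\chi_n)$. As $H^1_f$ is stable under this field, it contains $z_1(\chi_n)$. In this situation we replace $z_2$ by any element independent of $z_1$.

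We may thus assume that $z_1,z_2$ are independent over $\cO_F\otimes\Lambda'$, and that a non-trivial combination of their values at $\chi_n$ lies in $H^1_f$. By Proposition~\ref{prop:Col}(b), one of the two functions $f=\det\Col_i(z_1\wedge z_2)$ vanishes at infinitely many $\chi_n$.

In case (A), $f$ is defined over a finite extension of $\Qp$. By \eqref{eq:bounded}, it is bounded on an annulus at the boundary of $\ell$. Having infinitely many zeros, it vanishes identically there. This contradicts Corollary~\ref{cor:line}.

In case (B), the norm of $f$ along $\X\to\X_p$ is bounded on $\mathcal C$. By Lemma~\ref{lem:monsky} it is zero on $\mathcal C$. For all but finitely many $\zeta\in\mu_{p^\infty}$, the classes $z_1,z_2$ remain independent on every torsion line above $\{v=\zeta-1\}$. Choose such a $\zeta\ne1$. Near its boundary, the line $\{v=\zeta-1\}$ lies in $\mathcal C$. So $f$ vanishes identically near the boundary of one of the finitely many lines above it. That line has positive level, and again we contradict Corollary~\ref{cor:line}.
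\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that $\chi$ occurs in $E(K_n)\otimes\overline\Q_p$. The map
\[
E(K_n)\otimes\Q\to\bigoplus_{w\mid p}H^1_f(K_{n,w},V)
\]
is injective and equivariant. The conjugates of $\chi$ over $\Q$ are all conjugate over $\Qp$. So the $\overline\Q_p$-linear extension of this map is non-zero on the eigenspace of each conjugate of $\chi$. Hence $W_\chi\cap H^1_f\ne0$, and Theorem~\ref{thm:finite} gives the first assertion.

For the second we separate off the fine Selmer group, as in \cite{Ko,LS}. The corank of $\Sel_{p^\infty}(E/K_n)$ is the sum of $\dim H^1_f(K,V\otimes\chi)$ over the characters of $\Gal(K_n/K)$. By Poitou--Tate duality,
\[
\dim H^1_f(K,V\otimes\chi)=\dim(W_\chi\cap H^1_f)+\dim H^2_\Sigma(K,V\otimes\chi^{-1}).
\]
The exceptional lines contain $O(p^n)$ of these characters. So the first terms sum to $O(p^n)$, by Theorem~\ref{thm:finite}. The groups in the second terms are the specializations of the finitely generated $\Lambda$-module $H^2_\Sigma(K,T\otimes\Lambda)$. One of them vanishes by Theorem~\ref{thm:kato}, so this module is torsion. By Theorem~\ref{thm:harris}, the second terms also sum to $O(p^n)$.
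\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Here $K^\ur=K$, so $E(K^\ur K^\cyc)$ has finite rank by Theorem~\ref{thm:kato}. This is the only use of the class number hypothesis. By Theorem~\ref{thm:B}, all non-anticyclotomic characters occurring in $E(K_\infty)\otimes\overline\Q_p$ factor through some $K_{n_0}$.

The torsion subgroup of $E(K_\infty)$ is finite. Indeed, it has no $p$-part, and its prime-to-$p$ part injects into the points of the reduction over $k$. Let $d$ be its order. If a non-zero multiple of $P\in E(K_\infty)$ lies in $E(K_{n_0})$, then so does $dP$. Such points therefore form a finitely generated group. If $\tau$ generates $\Gal(K_\infty/K^\ac)$, then $\tau-1$ embeds $E(K_\infty)/E(K^\ac)$ in this group. This proves the first assertion.

In particular, $\rank E(K_n)-\rank E(K_n\cap K^\ac)$ is eventually constant. The formula now follows from Theorem~\ref{thm:ac}. When the rank is bounded, the same argument with $d$ shows that $E(K_\infty)$ is finitely generated.
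\end{proof}

\begin{proposition}\label{prop:mu}
Suppose that Kobayashi's plus and minus Selmer groups \cite{Ko} over the cyclotomic $\Zp$-extension of $\Q$ are cofinitely generated over $\Zp$, both for $E$ and for its twist by $K$. Then Theorem~\ref{thm:A} holds without the class number hypothesis.
\end{proposition}
\begin{proof}
It suffices to show that $E(L)$ has finite rank, where $L=K^\ur K^\cyc$. Define $\Sel^\pm$ over $K^\cyc$ and over $L$ by imposing Kobayashi's trace conditions at each prime above $p$. The group $\Sel^\pm(E/K^\cyc)$ is the direct sum of the two groups of that sign in the hypothesis.

Every prime of $K^\cyc$ splits completely in $L$, and $E(L)[p]=0$. Hence
\[
\Sel^\pm(E/L)^{\Gal(L/K^\cyc)}=\Sel^\pm(E/K^\cyc).
\]
By Nakayama's lemma, $\Sel^\pm(E/L)$ is cofinitely generated over $\Zp$.

The space $E(L)\otimes\Q$ is spanned by $E(K^\ur)$ and by the points over layers of $L/K^\ur$ with trace zero to the preceding layer. Each such point satisfies the plus or the minus condition, according to the parity of its layer. So $E(L)$ has finite rank.
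\end{proof}

\end{document}
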